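\documentclass[11pt]{article}
\usepackage[letterpaper]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage{algpseudocode,algorithm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newtheorem*{definition*}{Definition}

\let\hat\widehat
\let\tilde\widetilde
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\one{\mathbf{1}}
\def\A{\mathcal{A}}
\def\X{\mathbf{X}}
\def\Crel{C_{\mathrm{relay}}}

\title{\bf\Large Optimal Distribution-Free Predictive Inference\\ For Every Number of Model Fits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Split conformal inference fits a regression model once but withholds data from the fit. Full conformal and jackknife methods use all of the data but refit many times. We determine how accurate a prediction band can be with any given number $K$ of fits. For algorithms whose predictions move by at most $b\sqrt{k}$ when $k$ of the $n$ observations are deleted, the minimax distance to the oracle band around the full-data estimator is $b^{K/(K+1)}+n^{-1/2}$, up to factors polynomial in $K$. The lower bound holds for every procedure that treats the algorithm as a black box, whether or not it has valid coverage. The upper bound is attained by a new method, {\it relay conformal inference}, which has finite-sample coverage $1-\alpha$ for every algorithm and every distribution, and never refits at a test point. In high-dimensional regression, where $b$ is about $n^{-1/2}$, one fit gives accuracy $n^{-1/4}$ and two fits give $n^{-1/3}$. On the order of $\log n/\log\log n$ fits are necessary and sufficient to come within logarithmic factors of $n^{-1/2}$, the limit for unbounded computation. We verify the stability condition for least squares, the lasso and a robust elastic net.
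\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that we observe
\[
Z_1,\ldots,Z_n\sim P
\]
independently, where $Z_i=(X_i,Y_i)$ consists of a feature vector in $\R^d$ and a real response. We are given a regression algorithm $\A$, which maps any finite data set to a function on $\R^d$, and a level $\alpha\in(0,1)$. A prediction band $C$ is {\it distribution-free} if, for a new draw $(X_{n+1},Y_{n+1})$,
\begin{equation}\label{eq:valid}
\P\big(Y_{n+1}\in C(X_{n+1})\big)\ge 1-\alpha
\end{equation}
whatever $P$ and $\A$ may be. The band one would like to report is the {\it oracle band}. It is centered at the estimator $\hat\mu$ trained on all $n$ points, and its half-width is the true upper $\alpha$ quantile of the absolute prediction error of $\hat\mu$. How close can a distribution-free band come to the oracle if $\A$ may be run only $K$ times?

\citet{Lei18} analyzed the two extremes. Split conformal inference runs $\A$ once, on part of the data. Full conformal inference runs it for every test point and every candidate response. The first open problems in their conclusion are to understand the tradeoff between these methods, and to find an efficient way of combining several splits. The questions matter most when $d$ is comparable to $n$ or larger, since then each fit is expensive and withholding data is costly too. This paper gives a minimax answer to the first question, by means of a new answer to the second.

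\subsection{Related Work}

\paragraph{Conformal inference.}
The full and split methods are due to \citet{Vovk05} and \citet{Papa02}. \citet{Lei18} proved that both approximate an oracle band under stability assumptions, and that a Bonferroni combination of splits is asymptotically wider than a single split. \citet{Das26} optimize the proportions of a single split.

Most methods that combine several fits lose a factor of two in the coverage guarantee, which becomes roughly $1-2\alpha$. This is true of cross-conformal prediction, CV+ and the jackknife+ \citep{Vovk15,Barber21}, and of the tournament correction of \citet{Bhatt26}. Voting over splits requires a similar adjustment of the level \citep{Solari22}. The closest method to ours is the rolling conformal prediction of \citet{Cheng26}, in which each point is used first for calibration and then for training. It uses $n$ successive models and guarantees $1-2\alpha$, a bound that they show to be tight.

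The level $1-\alpha$ is kept by the jackknife-minmax \citep{Barber21}, with $n$ fits, and by discretized conformal prediction \citep{Chen18}, with a grid of refits at every test point. Faster methods exploit the form of a particular estimator \citep{Lei19}, or rely for their coverage on known bounds on how much a point influences its own fitted value \citep{Ndiaye22,Lee25}. We know of no earlier result that gives the best attainable accuracy as a function of the number of fits.

\paragraph{Reuse of held-out data.}
Our construction draws on several existing ideas. Estimating a quantity through a telescoping sum of small differences is the principle of multilevel Monte Carlo \citep{Giles08}. It has been applied to models trained on nested samples by \citet{Jia24} and \citet{Wu24}. Spending effort only on points near a threshold appears in \citet{Floyd75} and \citet{Elf16}. We correct for this selection with the weights of \citet{HT52}, and we weight the test point as in \citet{Tibs19}. Martingale arguments that allow data to be revealed gradually are used for false discovery rate control by \citet{LeiF18} and \citet{Gui25}, and for successive prediction sets by \citet{Li26}. What we add is a rule for passing a calibration from one model to the next with no loss in finite-sample coverage.

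The lower bound uses the black-box model of \citet{Kim23} and \citet{Luo24}, who prove impossibility results for testing properties of an algorithm. Its pigeonhole step over geometric scales resembles the analysis of batched bandits \citep{Perchet16}.

\subsection{Summary and Outline}

\begin{itemize}
\item We introduce relay conformal inference (Section \ref{sec:method}). It fits $K$ models on nested training sets and satisfies \eqref{eq:valid} under exchangeability alone (Theorem \ref{thm:valid}). For $K=1$ it is split conformal inference.
\item We prove that the minimax distance to the oracle band with $K$ fits is
\[
b^{K/(K+1)}+n^{-1/2}
\]
up to factors polynomial in $K$, where $b$ measures the sensitivity of $\A$ to deletions (Section \ref{sec:theory}). The relay band attains this rate, and no black-box procedure improves on it, even one that abandons \eqref{eq:valid} (Theorems \ref{thm:upper}, \ref{thm:lower}, \ref{thm:main}).
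\item We show that $b$ is of order $n^{-1/2}$, up to a logarithm, for three standard high-dimensional estimators (Theorem \ref{thm:examples}).
\item We extend the method to algorithms that are only known to be stable under random deletions (Section \ref{sec:ext}).
\end{itemize}

\section{Relay Conformal Inference}\label{sec:method}

The idea is easiest to see if we imagine that the test point sits among the held-out points. Split conformal inference flags the fraction $\alpha$ of these points with the largest residuals. The band fails if the test point is flagged, which by symmetry has probability $\alpha$.

Now move a random subset of the other held-out points into the training set and refit. Count the flags on the points that remain, and hand {\it the same number} of flags to those with the largest residuals under the new model. The test point is still flagged with probability $\alpha$. If the model has changed little, few flags change hands, so the new threshold inherits the precision of the large original holdout set. This step can be repeated until nearly all of the data are used for training.

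Flags change hands only near the threshold. It is therefore better to keep mainly the points whose residuals lie there, and to weight them by the inverse of their probability of being kept. One difficulty remains: the choice of points to keep must not depend on the unknown test response, or we would have to refit for each candidate value. We avoid this by locating the threshold with pilot points, which are sent to the training set in any case.

\subsection{Relay Conformal Prediction Sets}

The method has three parameters: the number of fits $K$, the expected size $m\in(0,n]$ of the first holdout set, and a shrinkage factor $\rho\ge4$. Each point receives an independent label $U_i\sim\mathrm{Unif}[0,1]$. Stage $\ell$ has a retention function $p_\ell$, starting from $p_1\equiv m/n$. The holdout set, fit and residual at this stage are
\[
H_\ell=\{i:U_i\le p_\ell(Z_i)\},\qquad
\hat\mu_\ell=\A(\{Z_i:i\notin H_\ell\}),\qquad
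R_\ell(z)=|y-\hat\mu_\ell(x)|,
\]
where $z=(x,y)$. To compare a threshold $t$ for the new model with a threshold $t'$ for the previous one, define
\begin{equation}\label{eq:g}
g_\ell(z;t,t')=\frac{\one\{R_\ell(z)>t\}-\one\{R_{\ell-1}(z)>t'\}}{p_\ell(z)}.
\end{equation}
For $\ell=1$ the second indicator is replaced by the constant $\alpha$, and $t'$ is ignored. Note that $g_\ell$ is nonincreasing in $t$ and nondecreasing in $t'$.

The pilot points are $J_\ell=\{i\in H_\ell:U_i>p_\ell(Z_i)/2\}$. They give a rough threshold
\begin{equation}\label{eq:pilot}
c_\ell=\inf\Big\{t\ge0:\sum_{i\in J_\ell}g_\ell(Z_i;t,c_{\ell-1})\le0\Big\},
\end{equation}
and the next retention function favors residuals within about $\rho^{-\ell}$ of it:
\begin{equation}\label{eq:p}
p_{\ell+1}(z)=\min\bigg\{\frac{p_\ell(z)}2,\ \frac mn\bigg(\rho^{-2\ell}+\frac{\rho^{-\ell}}{1+\rho^{2\ell}(R_\ell(z)-c_\ell)^2}\bigg)\bigg\}.
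\end{equation}
After the $K$ models have been fitted, the half-width at a point $x$ is computed from
\begin{equation}\label{eq:tau}
\tau_\ell(x)=\inf\Big\{t\ge0:\sum_{i\in H_\ell}g_\ell\big(Z_i;t,\tau_{\ell-1}(x)\big)+\sup_{y\in\R}g_\ell\big((x,y);t,\tau_{\ell-1}(x)\big)\le0\Big\},
\end{equation}
with $\inf\emptyset=\infty$. Thus the total weight of uncovered points may not increase from one stage to the next, whatever the response at $x$. Algorithm \ref{alg:relay} collects these steps.

\begin{algorithm}[tb]
\caption{Relay Conformal Prediction}\label{alg:relay}
\begin{algorithmic}
\State {\bf Input:} Data $Z_1,\ldots,Z_n$, level $\alpha$, algorithm $\A$, parameters $K$, $m$, $\rho$
\State {\bf Output:} Prediction band $\Crel$
\State Draw $U_1,\ldots,U_n$ independently from $\mathrm{Unif}[0,1]$, and set $p_1\equiv m/n$
\For{$\ell=1,\ldots,K$}
\State $H_\ell=\{i:U_i\le p_\ell(Z_i)\}$ and $\hat\mu_\ell=\A(\{Z_i:i\notin H_\ell\})$
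\State If $\ell<K$, compute $c_\ell$ from \eqref{eq:pilot} and $p_{\ell+1}$ from \eqref{eq:p}
\EndFor
\State At any $x$, compute $\tau_1(x),\ldots,\tau_K(x)$ from \eqref{eq:tau}
\State Return $\Crel(x)=[\hat\mu_K(x)-\tau_K(x),\ \hat\mu_K(x)+\tau_K(x)]$
\end{algorithmic}
\end{algorithm}

We take $\A$ to be measurable and invariant to the order of its input. The next result is proved in Appendix \ref{app:valid}.

\begin{theorem}\label{thm:valid}
If $Z_1,\ldots,Z_{n+1}$ are exchangeable, then for every $\A$, $K$, $m$ and $\rho$,
\[
\P\big(Y_{n+1}\in\Crel(X_{n+1})\big)\ge1-\alpha.
\]
The same holds if \eqref{eq:p} is replaced by any rule that constructs a function $0<p_{\ell+1}\le p_\ell/2$ from the unordered collection of pairs $(Z_i,U_i)$ with $U_i>p_\ell(Z_i)/2$.
\end{theorem}

\begin{remark}
For $K=1$, rule \eqref{eq:tau} reads $\#\{i\in H_1:R_1(Z_i)>t\}+1\le\alpha(|H_1|+1)$. This is the split conformal quantile.
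\end{remark}

\begin{remark}
The same $K$ fits serve all test points. Once the holdout residuals are sorted, the sum in \eqref{eq:tau} is found by binary search. For $\ell\ge2$ the supremum concerns at most two intervals of $y$, on which the weight is largest at an endpoint or at one of the points $\hat\mu_k(x)$. So $\tau_\ell(x)$ can be found by bisection, and rounding it upward preserves coverage.
\end{remark}

\begin{remark}
The proof does not use the form of $R_\ell$. Any nonnegative score trained outside $H_\ell$ may be substituted, such as a locally weighted residual or a classification score. The prediction set is then $\{y:R_K(x,y)\le\tau_K(x)\}$.
\end{remark}

\section{Statistical Accuracy}\label{sec:theory}

Theorem \ref{thm:valid} says nothing about the location or length of the band. For these we need conditions on $P$ and $\A$, none of which affects coverage.

Let $(X,Y)\sim P$ be independent of the data, and write $\|f\|_p=(\E_X|f(X)|^p)^{1/p}$ for a function $f$. Let $q_f(a)$ be the smallest $t$ with $\P(|Y-f(X)|>t)\le a$. If $f$ is random, both quantities are computed with $f$ held fixed. Write $\hat\mu$ for the fit on all $n$ points, and $\hat\mu_{-H}$ for the fit after deleting the points in $H$. Fix constants $G\ge2$, $\kappa\in(0,1)$ and $0<r\le\min\{\alpha,1-\alpha\}/4$. Call $f$ {\it regular} if
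\[
|q_f(a)-q_f(a')|\le|a-a'|/r\quad\text{for all }a,a'\in[\alpha-r,\alpha+r].
\]
This holds when $|Y-f(X)|$ has density at least $r$ between the corresponding quantiles.

\begin{enumerate}
\item[] {\bf Assumption A0} (Bounded density){\bf.} The data are i.i.d.\ from $P$, and the conditional density of $Y$ given $X$ is at most $G$.
\item[] {\bf Assumption A1} (Deletion stability){\bf.} With probability at least $1-\gamma$, for every $H\subseteq\{1,\ldots,n\}$ with $|H|\le\kappa n$, the fit $\hat\mu_{-H}$ is regular and
\[
\|\hat\mu_{-H}-\hat\mu\|_3\le b\sqrt{|H|}.
\]
\end{enumerate}

These assumptions allow an inconsistent estimator, and noise that is asymmetric, heteroskedastic or heavy-tailed. Stability is required only at new points, so $\A$ may interpolate its training data. If one deletion always changes the predictions by $O(1/n)$, then the inequality in A1 holds with $b=O(n^{-1/2})$. The same value of $b$ also allows one deletion to have an effect of order $n^{-1/2}$, which is what happens when $d$ is proportional to $n$.

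\paragraph{The oracle band.}
Our target is
\[
C^*(x)=[\hat\mu(x)-q^*,\ \hat\mu(x)+q^*],\qquad q^*=q_{\hat\mu}(\alpha).
\]
This is the regular oracle of \citet{Lei18}, except that the quantile is conditional on the data. We measure the error of a band $C$ by $L(C(X)\,\triangle\,C^*(X))$, the Lebesgue measure of the symmetric difference. Below, $c$ and $C$ without an argument denote positive constants depending only on $\alpha,G,r,\kappa$, unless stated otherwise. The proofs are in Appendix \ref{app:theory}.

\subsection{Oracle Approximation With $K$ Fits}

\begin{theorem}[Relay conformal approximation of oracle]\label{thm:upper}
Assume A0 and A1, and let $m\le\kappa n/2$ and $b\rho\sqrt m\le1$. Then for all $t>0$,
\[
\P\Big(L\big(\Crel(X)\,\triangle\,C^*(X)\big)>t\rho^{-K}\Big)\le\gamma+\frac{CK^3\rho^{2K}}m+\frac C{t^3}.
\]
Moreover, with probability at least $1-\gamma-CK^3\rho^{2K}/m$, the coverage of $\Crel$ conditional on the data and the labels $U_i$ is at least $1-\alpha-\rho^{-K}$.
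\end{theorem}

For fixed $K$, take $m$ to be a large multiple of $\rho^{2K}$, and take $\rho$ as large as the two conditions allow. The error is then of order $b^{K/(K+1)}+n^{-1/2}$.

Here is a heuristic for the exponent. Let the holdout sets have sizes $m_1>\cdots>m_K$. The first threshold has error $m_1^{-1/2}$. Fits $\ell$ and $\ell+1$ differ by about $b\sqrt{m_\ell}$, and with $m_{\ell+1}$ well-placed points the effect on the quantile can be estimated to within $b\sqrt{m_\ell/m_{\ell+1}}$. The last fit differs from $\hat\mu$ by $b\sqrt{m_K}$. These $K+1$ errors have product $b^K$, so the best choice makes each of them $b^{K/(K+1)}$.

\subsection{A Lower Bound for All Black-Box Procedures}

We next show that no other use of $K$ fits does better.

\begin{definition*}[$K$-fit procedure]
A $K$-fit procedure observes $Z_1,\ldots,Z_n$ and the test feature $X$. It calls $\A$ at most $K$ times, on arbitrary finite data sets that it may choose adaptively and at random, and each call returns the entire fitted function. It then outputs a measurable set $C(X)\subseteq\R$. It knows the constants in A0 and A1, including $b$, but has no other access to $P$ or $\A$.
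\end{definition*}

This covers $K$-fold CV+, combinations of $K$ splits or bootstrap fits, and full conformal inference on a grid of $K$ trial values. No coverage guarantee is required.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $n,K\ge1$, $b\in(0,1)$ and $\gamma>0$. For every $K$-fit procedure there are $P$ and $\A$ satisfying A0 and A1, with $d=2$, such that
\[
\P\Big(\big|L(C(X))-2q^*\big|\ge c\big(K^{-2}b^{K/(K+1)}+n^{-1/2}\big)\Big)\ge\frac15.
\]
The bound $cn^{-1/2}$ holds even with unlimited access to $\A$.
\end{theorem}

The error in length is at most $L(C(X)\,\triangle\,C^*(X))$, so the theorem bounds that quantity as well.

\subsection{The Tradeoff Between Computation and Accuracy}

Let $\mathcal E_K(n,b)$ be the infimum of all $\varepsilon$ for which some $K$-fit procedure has
\[
\P\big(L(C(X)\,\triangle\,C^*(X))>\varepsilon\big)\le1/10
\]
for all $P$ and $\A$ satisfying A0 and A1 with $\gamma=1/20$. Our main result combines the last two theorems.

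\begin{theorem}[Minimax rate for every number of fits]\label{thm:main}
If $b+n^{-1/2}$ is below a sufficiently small constant, then for every $K\ge1$,
\[
c\big(K^{-2}b^{K/(K+1)}+n^{-1/2}\big)\ \le\ \mathcal E_K(n,b)\ \le\ CK^{3/2}\big(b^{K/(K+1)}+n^{-1/2}\big).
\]
The upper bound is attained by a relay conformal band, which satisfies \eqref{eq:valid} for all $P$ and $\A$.
\end{theorem}

For fixed $K$ the bounds agree up to constants. Thus insisting on distribution-free coverage does not change the rate, and neither does forbidding refits at the test point. Split conformal inference, with a suitable holdout size, is rate-optimal among one-fit procedures.

\begin{remark}
Take $b=n^{-1/2}$. The minimax rates for $K=1,2,3,4$ are $n^{-1/4}$, $n^{-1/3}$, $n^{-3/8}$ and $n^{-2/5}$. With $K=\lceil\log n\rceil$ the relay band has error $O(n^{-1/2}\log^{3/2}n)$. In the minimax sense, full conformal inference and the jackknife can improve on this by at most the logarithmic factor.

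The number of fits needed is also determined. With $K=\lceil\log n/\log\log n\rceil$, the upper bound is $O(n^{-1/2}\log^2n)$. Conversely, an error of $O(n^{-1/2}\log^an)$ forces $K^{-2}n^{1/(2K+2)}=O(\log^an)$, and hence $K\ge c_a\log n/\log\log n$.
\end{remark}

\subsection{High-dimensional Regression Examples}

We now check the assumptions for linear fits $x\mapsto x^T\hat\theta_S$, where $S$ is the training set. The penalties are kept fixed when points are deleted.

\begin{theorem}\label{thm:examples}
In each case below, A0 and A1 hold with $\gamma\to0$ as $n\to\infty$, and with constants $G,r,\kappa,C$ that do not depend on $n$.
\begin{enumerate}
\item[(a)] {\rm Robust elastic net.} Let $X\sim N(0,\Sigma)$ in any dimension, with $\|\Sigma\|_{\rm op}=O(1)$ and ${\rm tr}\,\Sigma=O(n)$. Let $Y=\mu(X)+\epsilon$, where $\|\mu\|_2=O(1)$ and $\epsilon$ is independent of $X$ with a fixed bounded, continuous, positive density. Let $\hat\theta_S$ minimize
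\[
\sum_{i\in S}h(Y_i-X_i^T\theta)+n\lambda_1\|\theta\|_1+\frac{n\lambda_2}2\|\theta\|_2^2,
\]
where $h$ is convex and $1$-Lipschitz, $\lambda_1\ge0$ is arbitrary and $\lambda_2>0$ is fixed. Then we may take $b=C/\sqrt n$.
\item[(b)] {\rm Least squares.} Let $Y=X^T\theta^*+\epsilon$, with independent $X\sim N(0,I_d)$ and $\epsilon\sim N(0,1)$, and let $\limsup d/n<1$. Then we may take $b=C\sqrt{\log n/n}$.
\item[(c)] {\rm Lasso.} In the Gaussian linear model of (b), let $d\ge n$, and let $\theta^*$ have at most $s$ nonzero entries, where $s\ge1$ and $s\log d=o(n)$. Let $\hat\theta_S$ minimize $\frac12\sum_{i\in S}(Y_i-X_i^T\theta)^2+n\lambda\|\theta\|_1$, where $\lambda=A\sqrt{\log d/n}$ and $A$ is a large enough constant. Then we may take $b=C\sqrt{\log n/n}$.
\end{enumerate}
\end{theorem}

In all three cases, $O(\log n)$ fits give a distribution-free band within $O(n^{-1/2}\log^2n)$ of the oracle, in the sense of Theorem \ref{thm:main}. The estimators in (a) and (b) need not be consistent, and the linear model in (a) may be wrong. Case (c) does not require the lasso to recover the support of $\theta^*$.

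\section{Extension to Stability Under Random Deletions}\label{sec:ext}

Assumption A1 concerns all sets $H$ because Algorithm \ref{alg:relay} chooses its holdout sets by looking at residuals. With constant retention functions, a weaker assumption suffices.

\begin{enumerate}
\item[] {\bf Assumption A2} (Random-deletion stability){\bf.} For every $m\in[1,\kappa n]$, if $H$ includes each index with probability $m/n$, independently of the data and of the other indices, then $\E\|\hat\mu_{-H}-\hat\mu\|_1\le b\sqrt m$, and $\hat\mu_{-H}$ is regular with probability at least $1-\gamma$.
\end{enumerate}

\begin{theorem}\label{thm:random}
Fix $K$, and let $e_K=(2^{K+1}-2)/(3\cdot2^K-2)$. Assume A0 and A2, with $b\to0$ and $\gamma\to0$. There are constant retention functions $p_1,\ldots,p_K$, covered by Theorem \ref{thm:valid}, for which
\[
L\big(\Crel(X)\,\triangle\,C^*(X)\big)=O_\P\big(b^{e_K}+n^{-1/2}\big).
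\]
\end{theorem}

The proof is in Appendix \ref{app:ext}. The exponents are $1/2,\,3/5,\,7/11,\ldots$, with limit $2/3$. So a second fit improves on the one-fit rate under this assumption too.

\section{Conclusion}

Up to factors polynomial in $K$, the tradeoff between the number of fits and the accuracy of a prediction band is given by the rate $b^{K/(K+1)}+n^{-1/2}$. It is attained without weakening the coverage guarantee. The gain comes from using nested holdout sets of very different sizes, where cross-validation and multiple splitting use sets of one size.

Several questions remain. Our bounds differ by a power of $K$, so the best logarithmic factor is not known. We do not know whether the exponents in Theorem \ref{thm:random} are optimal under A2. The tuning that attains the rate uses an upper bound on $b$, although coverage does not, and a data-driven choice would be useful. The lower bound is a worst case over black-box algorithms, and a particular estimator may allow shortcuts. Finally, we have not optimized constants or run experiments, so the gain at moderate sample sizes has yet to be measured.

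\appendix

\section{Technical Proofs}

\subsection{Proofs for Section \ref{sec:method}}\label{app:valid}

The proofs of coverage and of accuracy both use the following standard fact.

\begin{lemma}\label{lem:thin}
Let $\xi_1,\ldots,\xi_N$ be independent random elements of $\Omega_0$, and let $\Omega_0\supseteq\Omega_1\supseteq\cdots$ be random sets. Let $\mathcal F_j$ be generated by the lists $\{(i,\xi_i):\xi_i\notin\Omega_k\}$ for $k\le j$. Suppose that $\Omega_{j+1}$ is determined by $\mathcal F_j$ for each $j$. Then, given $\mathcal F_j$, the elements $\xi_i$ that lie in $\Omega_j$ are independent, and each has its original law conditioned on $\Omega_j$.
\end{lemma}

\begin{proof}
The claim is trivial for $j=0$. Assume it for $j$ and condition on $\mathcal F_j$, so that $\Omega_{j+1}$ is fixed. Passing to $\mathcal F_{j+1}$ reveals, separately for each remaining $\xi_i$, either its value or only that it lies in $\Omega_{j+1}$. This preserves independence, and in the second case it conditions the law on $\Omega_{j+1}$.
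\end{proof}

We apply the lemma to $\xi_i=(Z_i,U_i)$ and the sets
\begin{equation}\label{eq:chain}
\{u\le p_1(z)\}\supseteq\{u\le p_1(z)/2\}\supseteq\{u\le p_2(z)\}\supseteq\cdots\supseteq\{u\le p_K(z)\}.
\end{equation}
Its hypothesis holds because $p_{\ell+1}$ is computed from the points outside $\{u\le p_\ell(z)/2\}$.

\begin{proof}[Proof of Theorem \ref{thm:valid}]
We first study an experiment that treats the test point like the others. Draw a further label $U_{n+1}$, and run the fitting loop on all $n+1$ points, with the same $p_1$ and the same retention rule. Mark the resulting objects with a tilde. Define
\[
t_\ell=\inf\Big\{t\ge0:\sum_{i\in\tilde H_\ell}\tilde g_\ell(Z_i;t,t_{\ell-1})\le0\Big\}.
\]
The sum is right-continuous in $t$ and is nonpositive for large $t$, so the infimum is attained. Put $\phi_0\equiv\alpha$ and $\phi_\ell(z)=\one\{\tilde R_\ell(z)>t_\ell\}$. By the definition of $t_\ell$,
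\[
M_\ell:=\sum_{i\in\tilde H_\ell}\frac{\phi_\ell(Z_i)}{\tilde p_\ell(Z_i)}\ \le\ \sum_{i\in\tilde H_\ell}\frac{\phi_{\ell-1}(Z_i)}{\tilde p_\ell(Z_i)}=:M'_\ell.
\]
Clearly $\E M'_1=\alpha(n+1)$. We claim that $\E M'_{\ell+1}=\E M_\ell$.

Condition on $Z_1,\ldots,Z_{n+1}$ and on the labels outside $\tilde H_\ell$. This fixes $\tilde H_\ell$, $\tilde p_\ell$ and $\phi_\ell$. By Lemma \ref{lem:thin}, applied conditionally on the $Z_i$, the labels in $\tilde H_\ell$ are independent and uniform on $[0,\tilde p_\ell(Z_i)]$. So each $i\in\tilde H_\ell$ avoids the pilot set with probability $1/2$. Revealing the pilot labels fixes $\tilde p_{\ell+1}$, and each remaining $i$ then lies in $\tilde H_{\ell+1}$ with probability $2\tilde p_{\ell+1}(Z_i)/\tilde p_\ell(Z_i)$. The conditional expectation of the $i$th term of $M'_{\ell+1}$ is therefore $\phi_\ell(Z_i)/\tilde p_\ell(Z_i)$, which proves the claim.

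It follows that $\E M_K\le\alpha(n+1)$. The pairs $(Z_i,U_i)$ are exchangeable and the experiment treats them symmetrically, so
\begin{equation}\label{eq:sym}
\E\bigg[\one\{n+1\in\tilde H_K\}\frac{\phi_K(Z_{n+1})}{\tilde p_K(Z_{n+1})}\bigg]\le\alpha.
\end{equation}

Now return to the actual run, on $n$ points, and let $B=\{U_{n+1}\le p_K(Z_{n+1})\}$. On $B$ we have $U_{n+1}\le p_\ell(Z_{n+1})/2$ for all $\ell<K$. By induction on $\ell$, point $n+1$ is then never a training point or a pilot point in the symmetric experiment. Hence on $B$ the two runs have the same fits and retention functions, and $\tilde H_\ell=H_\ell\cup\{n+1\}$.

On $B$ we also have $t_\ell\le\tau_\ell(X_{n+1})$ for all $\ell$, again by induction. Indeed, if $t$ satisfies the inequality in \eqref{eq:tau} at $x=X_{n+1}$, then monotonicity in the last argument gives
\[
\sum_{i\in\tilde H_\ell}g_\ell(Z_i;t,t_{\ell-1})\le\sum_{i\in H_\ell\cup\{n+1\}}g_\ell\big(Z_i;t,\tau_{\ell-1}(X_{n+1})\big)\le0,
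\]
so $t_\ell\le t$. Thus on $B$, the event $Y_{n+1}\notin\Crel(X_{n+1})$ implies $\phi_K(Z_{n+1})=1$. Since $U_{n+1}$ is independent of the actual run and of $Z_{n+1}$,
\[
\P\big(Y_{n+1}\notin\Crel(X_{n+1})\big)=\E\bigg[\one_B\,\frac{\one\{Y_{n+1}\notin\Crel(X_{n+1})\}}{p_K(Z_{n+1})}\bigg],
\]
and this is at most $\alpha$ by \eqref{eq:sym}.
\end{proof}

\subsection{Proofs for Section \ref{sec:theory}}\label{app:theory}

Write $\bar F_f(t)=\P(|Y-f(X)|>t)$. Under A0, $|Y-f(X)|$ has density at most $2G$. In particular, $\bar F_f(q_f(a))=a$ for $a\in(0,1)$.

\begin{lemma}\label{lem:q}
Under A0, if $f$ is regular, then $|q_{f'}(\alpha)-q_f(\alpha)|\le(2G+1)\|f-f'\|_1/r$ for every $f'$.
\end{lemma}

\begin{proof}
Let $e=\|f-f'\|_1$. Conditioning on $X$ shows that $|\bar F_f-\bar F_{f'}|\le2Ge$. If $2Ge<r$, this gives $q_f(\alpha+2Ge)\le q_{f'}(\alpha)\le q_f(\alpha-2Ge)$, and regularity finishes the proof.

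Otherwise, Markov's inequality gives $\P(|f(X)-f'(X)|>e/r)\le r$. Hence
\[
q_f(\alpha+r)-e/r\le q_{f'}(\alpha)\le q_f(\alpha-r)+e/r.
\]
By regularity, $|q_{f'}(\alpha)-q_f(\alpha)|\le1+e/r\le(2G+1)e/r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Set
\[
m_\ell=m\rho^{-2(\ell-1)},\qquad \delta=r\rho^{-K}/K,\qquad q_\ell=q_{\hat\mu_\ell}(\alpha),\qquad q_\ell^\pm=q_{\hat\mu_\ell}(\alpha\mp\ell\delta).
\]
If $\hat\mu_\ell$ is regular, then $|q_\ell^\pm-q_\ell|\le\rho^{-K}$. We will show that $c_\ell$ and $\tau_\ell(X)$ stay in $[q_\ell^-,q_\ell^+]$. Let $\mathcal G_\ell$ be the $\sigma$-field of Lemma \ref{lem:thin} for the set $\{u\le p_\ell(z)\}$. It determines $p_k$, $H_k$ and $\hat\mu_k$ for $k\le\ell$, and $c_k$ for $k<\ell$.

{\it Step 1: sizes of the holdout sets.}
Let $\bar p_\ell=\int p_\ell\,dP$. Induction in \eqref{eq:p} gives $p_\ell\ge m_\ell/n$. Integrating the second term in \eqref{eq:p} against a density bounded by $2G$ gives an upper bound of the same order, so
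\[
m_\ell\le n\bar p_\ell\le(1+2\pi G)m_\ell.
\]
For each set in \eqref{eq:chain}, divide the number of sample points in it by its probability under $P\otimes\mathrm{Unif}[0,1]$. By Lemma \ref{lem:thin}, each count is a binomial thinning of the previous one. The ratios therefore form a martingale started at $n$. The conditional variance of an increment is at most the current ratio divided by the probability of the next set. So the final variance is at most $3n^2\sum_\ell m_\ell^{-1}\le4n^2/m_K$. By Doob's inequality, except with probability $16/m_K\le\rho^{2K}/m$,
\begin{equation}\label{eq:N}
N_\ell:=|H_\ell|/\bar p_\ell\in[n/2,3n/2]\quad\text{for all }\ell.
\end{equation}
Let $B_0$ be the intersection of this event with the event in A1. On $B_0$ we have $|H_\ell|\le|H_1|\le\kappa n$ and $|H_\ell|\le Cm_\ell$. Hence every $\hat\mu_\ell$ is regular, and
\begin{equation}\label{eq:close}
\|\hat\mu_\ell-\hat\mu\|_3\le Cb\sqrt{m_\ell}\le C_1\rho^{-\ell}
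\end{equation}
for a constant $C_1$, because $b\rho\sqrt m\le1$.

Let $E_\ell\in\mathcal G_\ell$ be the event that all of the following hold:
\begin{itemize}
\item $N_\ell\in[n/2,3n/2]$, and $\hat\mu_1,\ldots,\hat\mu_\ell$ are regular;
\item $\|\hat\mu_k-\hat\mu_j\|_3\le2C_1\rho^{-j}$ for $j\le k\le\ell$;
\item $c_k\in[q_k^-,q_k^+]$ for $k<\ell$.
\end{itemize}
The first two items hold on $B_0$. On $E_\ell$, Lemma \ref{lem:q} gives $|q_k-q_j|\le C\rho^{-j}$ for $j\le k\le\ell$.

{\it Step 2: the weight of points that cross the threshold.}
Write $g^\pm(z)=g_\ell(z;q_\ell^\pm,q_{\ell-1}^\pm)$. We claim that on $E_\ell$, for each sign, there is a $\mathcal G_\ell$-measurable function $W^\pm$ such that
\begin{equation}\label{eq:W}
\sup_y|g^\pm(x,y)|\le W^\pm(x),\qquad
\|W^\pm\|_{3/2}\le\frac{Cn\rho^{\ell-1}}m,\qquad
\int(g^\pm)^2p_\ell\,dP\le\frac{Cn}m.
\end{equation}
For $\ell=1$, take $W^\pm=n/m$. For $\ell\ge2$, fix the sign and define
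\begin{align*}
D(x)&=|\hat\mu_\ell(x)-\hat\mu_{\ell-1}(x)|+|q_\ell^\pm-q_{\ell-1}^\pm|,\\
D_k(x)&=D(x)+|\hat\mu_{\ell-1}(x)-\hat\mu_k(x)|+|q_{\ell-1}^\pm-c_k|,\qquad1\le k<\ell,
\end{align*}
and $D_0=0$. On $E_\ell$ we have $\|D\|_3\le C\rho^{-(\ell-1)}$ and $\|D_k\|_3\le C\rho^{-k}$.

If $g^\pm(z)\ne0$, then exactly one of $R_\ell(z)-q_\ell^\pm$ and $R_{\ell-1}(z)-q_{\ell-1}^\pm$ is positive. These two numbers differ by at most $D(x)$, so
\[
|R_{\ell-1}(z)-q_{\ell-1}^\pm|\le D(x).
\]
For a given $x$, this confines $y$ to a set of Lebesgue measure at most $4D(x)$. It also implies $|R_k(z)-c_k|\le D_k(x)$ for $1\le k<\ell$. Unrolling the minimum in \eqref{eq:p}, we find that at such a point
\[
\frac1{p_\ell(z)}\le\frac nm\sum_{k=0}^{\ell-1}2^{\ell-1-k}\rho^k\big(1+\rho^{2k}D_k(x)^2\big)=:W^\pm(x).
\]
This proves the first part of \eqref{eq:W}. The second follows from $\|\rho^{2k}D_k^2\|_{3/2}\le C$ and $\rho\ge4$. For the third, use $|g^\pm|p_\ell\le1$, A0 and H\"older's inequality:
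\[
\int(g^\pm)^2p_\ell\,dP\le\int|g^\pm|\,dP\le4G\|W^\pm D\|_1\le4G\|W^\pm\|_{3/2}\|D\|_3\le\frac{Cn}m.
\]

{\it Step 3: one stage.}
Given $\mathcal G_\ell$, Lemma \ref{lem:thin} says that the $Z_i$ with $i\in H_\ell$ are i.i.d.\ with density $p_\ell/\bar p_\ell$ relative to $P$, and that each is independently a pilot point with probability $1/2$. The choice of $q_\ell^\pm$ gives $\int g^\pm p_\ell\,dP=\mp\delta$. Hence the sums of $g^\pm(Z_i)$ over $H_\ell$ and over $J_\ell$ have conditional means $\mp N_\ell\delta$ and $\mp N_\ell\delta/2$. On $E_\ell$, their conditional variances are at most $N_\ell\int(g^\pm)^2p_\ell\,dP\le Cn^2/m$. By Chebyshev's inequality, on $E_\ell$ the inequalities
\begin{equation}\label{eq:stage}
\sum_{i\in I}g^+(Z_i)\le-\frac{n\delta}8\quad\text{and}\quad\sum_{i\in I}g^-(Z_i)\ge\frac{n\delta}8,\qquad I\in\{H_\ell,J_\ell\},
\end{equation}
fail with conditional probability at most $C/(m\delta^2)\le CK^2\rho^{2K}/m$. By Markov's inequality and \eqref{eq:W}, on $E_\ell$ the inequality
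\begin{equation}\label{eq:test}
W^+(X)\le n\delta/8
\end{equation}
fails with conditional probability at most $C\rho^{\ell-1}/(m\delta)\le CK\rho^{2K}/m$.

Suppose that $E_\ell$ and \eqref{eq:stage} hold. By the monotonicity of $g_\ell$, the sum in \eqref{eq:pilot} is negative at $t=q_\ell^+$ and positive for $t\le q_\ell^-$. So $c_\ell\in[q_\ell^-,q_\ell^+]$. The supremum in \eqref{eq:tau} is nonnegative, so in the same way, for every $x$,
\[
\tau_{\ell-1}(x)\ge q_{\ell-1}^-\quad\Longrightarrow\quad\tau_\ell(x)\ge q_\ell^-.
\]
If also \eqref{eq:test} holds and $\tau_{\ell-1}(X)\le q_{\ell-1}^+$, then at $t=q_\ell^+$ the expression in \eqref{eq:tau} is at most $-n\delta/8+W^+(X)\le0$. So $\tau_\ell(X)\le q_\ell^+$. For $\ell=1$ no premise about $\tau_0$ is needed.

{\it Step 4: conclusion.}
On $B_0$, if \eqref{eq:stage} holds at all stages before $\ell$, then $E_\ell$ holds. Sum the bounds of Step 3 over the first stage at which a failure occurs. With probability at least $1-\gamma-CK^3\rho^{2K}/m$, the event $B_0$ occurs and \eqref{eq:stage} holds at every stage. Then $\tau_K(x)\ge q_K^-$ for all $x$, so the conditional coverage is at least $1-\alpha-K\delta\ge1-\alpha-\rho^{-K}$.

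After enlarging $C$, we may require \eqref{eq:test} at every stage as well. Then $|\tau_K(X)-q_K|\le\rho^{-K}$. By \eqref{eq:close} and Lemma \ref{lem:q}, $|q_K-q^*|\le C\rho^{-K}$. Therefore
\[
L\big(\Crel(X)\,\triangle\,C^*(X)\big)\le2|\hat\mu_K(X)-\hat\mu(X)|+C\rho^{-K}.
\]
Markov's inequality and \eqref{eq:close} now give the result for all $t$ above a constant. For smaller $t$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
It suffices to prove the two terms of the bound separately. Let $\alpha_0=\min\{\alpha,1-\alpha\}$.

For the first term we build an algorithm that changes its predictions at $K+1$ different sample sizes. We then show that $K$ calls must leave the effect of one change undetermined. In this proof, set
\[
a=\frac{\alpha_0}4,\qquad\rho=b^{-1/(K+1)},\qquad m_j=\rho^{2(K+1-j)},\qquad\lambda=\frac1{20K},\qquad\lambda_j=\lambda\rho^{j-K}.
\]
Then $m_{K+1}=1$, and for $0\le j\le K$ we have $b\sqrt{m_j}=\rho^{-j}$ and $m_{j+1}\lambda_j^2=\lambda^2$.

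{\it Step 1: a random instance.}
Take $M$ cells $v=1,\ldots,M$, divided equally into types $j(v)\in\{0,\ldots,K\}$. We will take $M$ large with everything else fixed. Draw independent uniform signs $\omega_0,\ldots,\omega_K$. Given these, draw for each cell, all independently, a key $k_v\sim\mathrm{Unif}[0,1]$, a uniform sign $T_v$, and a sign $\zeta_v$ with mean $\omega_{j(v)}\lambda_{j(v)}$.

Under $P$, the cell $v$ is uniform, $X=(v,k_v)$, and $Y=T_vV$ with an independent $V\sim\mathrm{Unif}[0,1]$. Say that cell $v$ is {\it present} in a data set if some point has the feature $(v,k_v)$. The {\it deficit} $u$ of the data set is $n$ minus the number of cells present. The algorithm returns the function
\[
f(v,k)=a\rho^{-j(v)}\,T_v\zeta_v\,\one\{v\text{ is not present}\}\,\one\{u<m_{j(v)}\},
\]
extended by zero when the first coordinate is not a cell. The keys prevent a procedure from lowering the deficit with fabricated data.

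{\it Step 2: the assumptions.}
Assumption A0 is clear. Every output satisfies $|f|\le a$. So for $t\in[a,1-a]$ we have $\bar F_f(t)=1-t-\E_X[T_vf(X)]$, and hence
\begin{equation}\label{eq:linear}
q_f(a')=1-a'-\E_X[T_vf(X)]\quad\text{for }|a'-\alpha|\le r.
\end{equation}
In particular every output is regular.

Except with probability at most $(n+1)^2/M$, the training points and the test point occupy distinct cells. On this event, deleting a nonempty set $H$ gives deficit $|H|$. Outside the training cells, this changes the fit only on types with $m_j\le|H|$, and there by $a\rho^{-j}\le ab\sqrt{|H|}$. The training cells have total probability $n/M$. Thus
\[
\|\hat\mu_{-H}-\hat\mu\|_3\le ab\sqrt{|H|}+a(n/M)^{1/3}\le b\sqrt{|H|}
\]
for large $M$. So for large $M$, every instance satisfies A1. From now on we condition on the cells being distinct.

By \eqref{eq:linear} and the law of large numbers, as $M\to\infty$ we have $q^*-Q\to0$ in probability, where
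\[
Q=1-\alpha-\Delta\sum_{j=0}^K\omega_j,\qquad\Delta=\frac{a\lambda\rho^{-K}}{K+1}\ge\frac{a\,b^{K/(K+1)}}{40K^2}.
\]

{\it Step 3: what the procedure learns.}
Give the procedure the data, the test feature, its own random seed, and the products $T_v\zeta_v$ for all non-training cells. These products are uniform signs independent of $\omega$. So all of this information is independent of $\omega$ and of the signs $\zeta_v$ of the training cells.

Almost surely, no call contains the key of a cell other than the $n+1$ observed ones. Indeed, until that first happens, the other keys are independent of everything seen. A call with deficit $u$ therefore omits at most $u+1$ training cells. The only new information in its output is the sign $\zeta_v$ of each omitted training cell with $u<m_{j(v)}$. We say that the call {\it uncovers} these signs.

Which sign is uncovered next depends only on what has already been seen. So, given $\omega$, the uncovered signs of type $j$ form an initial segment of an i.i.d.\ sequence with mean $\omega_j\lambda_j$. Let $S_j$ be their sum after the last call. The likelihood factorizes over types. Given everything seen, the $\omega_j$ are thus independent, with log odds
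\[
\Lambda_j=S_j\log\frac{1+\lambda_j}{1-\lambda_j}.
\]

{\it Step 4: a missed scale.}
The $K+1$ intervals $[m_{j+1},m_j)$ are disjoint. So there is a smallest $J$ such that no call has its deficit in $[m_{J+1},m_J)$. A call with deficit at least $m_J$ uncovers no sign of type $J$. A call with deficit below $m_{J+1}$ uncovers at most $2m_{J+1}$ signs. Writing $n_j=2Km_{j+1}$, we see that at most $n_J$ signs of type $J$ are uncovered.

By Kolmogorov's inequality, the centered partial sums of the $j$th sequence up to length $n_j$ are bounded in absolute value by $\sqrt{8Kn_j}$, except with probability $1/(8K)$. With probability at least $3/4$ this holds for all $j$. In that case, since $n_J\lambda_J^2=2K\lambda^2$,
\[
|\Lambda_J|\le3\lambda_J\big(n_J\lambda_J+\sqrt{8Kn_J}\big)=6K\lambda^2+12K\lambda<\log2.
\]
The index $J$ and the event $\{|\Lambda_J|<\log2\}$ are determined by what has been seen. On this event, each value of $\omega_J$ has conditional probability at least $1/3$, even given the other $\omega_j$. The two resulting values of $Q$ differ by $2\Delta$. Hence
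\[
\P\big(|L(C(X))/2-Q|\ge\Delta\big)\ge\tfrac34\cdot\tfrac13=\tfrac14.
\]
For large $M$ it follows that $|L(C(X))-2q^*|\ge\Delta$ with unconditional probability at least $1/5$. This probability is an average over instances, so the bound holds for some fixed instance.

{\it Step 5: the term $n^{-1/2}$.}
Let $\A$ always return zero, and let $X$ be constant. Under $P_\pm$, let $Y$ have density $1\pm\eta$ on $[0,1/2]$ and $1\mp\eta$ on $(1/2,1]$, where $\eta=1/(4\sqrt n)$. Both distributions satisfy A0 and A1. Their distribution functions differ by $2\eta\min\{y,1-y\}$ and their densities are at most $5/4$, so the two values of $q^*$ differ by at least $\alpha_0\eta$.

The Kullback--Leibler divergence between the two samples is at most $3n\eta^2=3/16$. By Pinsker's inequality, their total variation distance is below $1/3$. So under one of the two distributions, any estimate of $q^*$ errs by at least $\alpha_0\eta/2$ with probability at least $1/3$. Calls to $\A$ carry no information here.
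\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound is Theorem \ref{thm:lower}. For the upper bound, let $A\ge1$ be a large constant, and for $k\ge1$ put
\[
\rho_k=\min\bigg\{\big(b\sqrt{Ak^3}\big)^{-1/(k+1)},\ \Big(\frac{\kappa n}{2Ak^3}\Big)^{1/(2k)}\bigg\}.
\]
If $b+n^{-1/2}$ is small enough, then $\rho_1\ge4$. Let $k$ be the largest integer not exceeding $K$ with $\rho_k\ge4$. Run Algorithm \ref{alg:relay} with $k$ fits, $\rho=\rho_k$ and $m=Ak^3\rho_k^{2k}$. Both conditions of Theorem \ref{thm:upper} hold. For large constants $A$ and $t$, the error is at most $t\rho_k^{-k}$ with probability at least $9/10$.

If $k=K$, the definition of $\rho_K$ gives $\rho_K^{-K}\le CK^{3/2}(b^{K/(K+1)}+n^{-1/2})$. If $k<K$, then $\rho_{k+1}<4$, and this gives
\[
\rho_k^{-k}\le4^{-k}\le C(k+1)^{3/2}\big(b+n^{-1/2}\big).
\]
Since $k+1\le K$ and $b\le b^{K/(K+1)}$, the bound follows in this case too.
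\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
Assumption A0 is immediate. In this proof, constants may depend on the fixed quantities in the theorem, and ``with high probability'' means with probability tending to one. Let $\X$ be the design matrix, and let $\X_S$ consist of its rows in $S$. Write $S=H^c$, let $\hat\theta$ be the full-data estimate, and put $v=\hat\theta_S-\hat\theta$. Since $X$ is Gaussian with bounded covariance, $\|\hat\mu_{-H}-\hat\mu\|_3\le C\|v\|_2$.

{\it Regularity.}
In each case we will see that all the fits $f$ satisfy $\|f-\mu\|_2\le C$, where $\mu(x)=x^T\theta^*$ in (b) and (c). This implies regularity. Indeed, $q_f(\alpha/2)$ is then at most a constant $t_0$, and $|f(X)-\mu(X)|\le2C$ with probability at least $3/4$. So on $[0,t_0]$, the density of $|Y-f(X)|$ is at least $3/4$ times the minimum of the noise density over $[-t_0-2C,t_0+2C]$.

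{\it Case (a).}
The standard bound $\E\|\X\|_{\rm op}\le\sqrt{{\rm tr}\,\Sigma}+\sqrt{n\|\Sigma\|_{\rm op}}$ and Gaussian concentration give $\|\X\|_{\rm op}\le C\sqrt n$ with high probability. By the optimality of $\hat\theta$, the objective for $S$ has a subgradient at $\hat\theta$ of the form $\X_H^T\psi$, with $\|\psi\|_\infty\le1$. That objective is $n\lambda_2$-strongly convex, so
\[
n\lambda_2\|v\|_2\le\|\X_H^T\psi\|_2\le C\sqrt{n|H|}
\]
for every $H$. Taking $S=\emptyset$ shows that $\|\hat\theta\|_2\le C$, and hence that all $\hat\theta_S$ are bounded.

{\it Case (b).}
A standard Gaussian $k\times d$ matrix with $k\ge d$ has all its singular values within $\sqrt d+t$ of $\sqrt k$, except with probability $2e^{-t^2/2}$ \citep{DS01}. There are at most $(e/\kappa)^{\kappa n}$ sets with $|H|\le\kappa n$. So for small $\kappa$, with high probability all the matrices $\X_S$ have their singular values in $[c\sqrt n,C\sqrt n]$.

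Let $\hat e$ be the residual vector of the full fit. Then $v=-(\X_S^T\X_S)^{-1}\X_H^T\hat e_H$, so
\begin{equation}\label{eq:res}
\|v\|_2\le C\|\hat e_H\|_2/\sqrt n.
\end{equation}
Given $\X$, each $\hat e_i$ is centered Gaussian with variance at most one. Hence $\|\hat e\|_\infty\le C\sqrt{\log n}$ with high probability, which gives the stated $b$. The noise vector has norm at most $2\sqrt n$ with high probability. This bounds $\|\hat\theta-\theta^*\|_2$ and, through \eqref{eq:res}, every $\|\hat\theta_S-\theta^*\|_2$.

{\it Case (c).}
We again prove \eqref{eq:res}. Theorem 1 of \citet{RWY10} states that a standard Gaussian $k\times d$ matrix $\Gamma$ satisfies $\|\Gamma w\|_2\ge\frac14\sqrt k\|w\|_2-9\sqrt{\log d}\,\|w\|_1$ for all $w$, except with probability $c'e^{-ck}$. For small $\kappa$, a union bound makes this hold for all $\X_S$ at once.

Next, by the singular value bound and a union bound, every set of $\lfloor n/\log d\rfloor$ columns of $\X$ has operator norm at most $C\sqrt n$. Splitting $w$ into blocks of that size, in order of magnitude, gives an upper bound on $\|\X w\|_2$. So with high probability, for all $w$ and all $|H|\le\kappa n$,
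\begin{equation}\label{eq:RE}
c\sqrt n\|w\|_2-C\sqrt{\log d}\,\|w\|_1\le\|\X_Sw\|_2\le\|\X w\|_2\le C\sqrt n\|w\|_2+C\sqrt{\log d}\,\|w\|_1.
\end{equation}
The constants here, and in the rest of the proof of \eqref{eq:res}, do not depend on $A$.

For large $A$, the noise vector satisfies $\|\X^T\epsilon\|_\infty\le n\lambda/4$ with high probability. The usual lasso argument \citep{Bickel09} then applies. The basic inequality shows that $w=\hat\theta-\theta^*$ has $\|w\|_1\le4\sqrt s\|w\|_2$ and $\|\X w\|_2^2\le3n\lambda\sqrt s\|w\|_2$. With \eqref{eq:RE}, this gives $\|w\|_2\le C\lambda\sqrt s$ and $\|\X w\|_2^2\le Cns\lambda^2$. In particular, $\|\hat e\|_2\le3\sqrt n$ with high probability.

The vector $z=\X^T\hat e/(n\lambda)$ is a subgradient of $\|\cdot\|_1$ at $\hat\theta$. Let $E=\{j:|z_j|>1/2\}$. For $j\in E$ we have $|(\X^T\X w)_j|>n\lambda/4$. So any $E'\subseteq E$ with $|E'|\le n/\log d$ satisfies
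\[
|E'|n^2\lambda^2/16\le Cn\|\X w\|_2^2\le Cn^2s\lambda^2.
\]
Since $s\log d=o(n)$, it follows that $|E|\le Cs$.

Now compare the objective for $S$ at $\hat\theta+v$ and at $\hat\theta$. Using $\X^T\hat e=n\lambda z$, we get
\[
\tfrac12\|\X_Sv\|_2^2+n\lambda\big(\|\hat\theta+v\|_1-\|\hat\theta\|_1-z^Tv\big)\le-\hat e_H^T\X_Hv.
\]
The bracket is at least $\|v_{E^c}\|_1/2$, because each coordinate contributes a nonnegative amount, and $\hat\theta_j=0$ and $|z_j|\le1/2$ for $j\notin E$. By \eqref{eq:RE} and $\|v\|_1\le C\sqrt s\|v\|_2+\|v_{E^c}\|_1$, the right side is at most
\[
C\sqrt n\|\hat e_H\|_2\|v\|_2+C\sqrt{n\log d}\,\|v_{E^c}\|_1.
\]
For large $A$ the last term can be absorbed on the left. We obtain
\[
\|\X_Sv\|_2^2\le C\sqrt n\|\hat e_H\|_2\|v\|_2,\qquad\sqrt{\log d}\,\|v\|_1\le\big(C/A+o(1)\big)\sqrt n\|v\|_2.
\]
For large $A$, the second inequality and \eqref{eq:RE} give $\|\X_Sv\|_2\ge c\sqrt n\|v\|_2$. The first then gives \eqref{eq:res}. In particular, all $\|\hat\theta_S-\theta^*\|_2$ are at most $C$.

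It remains to bound $\|\hat e\|_\infty$. Let $\hat\theta_{-i}$ be the fit without point $i$. Adding the optimality inequalities for $\hat\theta$ and $\hat\theta_{-i}$ gives $|\hat e_i|\le|Y_i-X_i^T\hat\theta_{-i}|$. Given the other points, $Y_i-X_i^T\hat\theta_{-i}$ is centered Gaussian with variance $1+\|\hat\theta_{-i}-\theta^*\|_2^2$. So for a large constant $C'$,
\[
\P\big(|\hat e_i|>C'\sqrt{\log n},\ \|\hat\theta_{-i}-\theta^*\|_2\le C\big)\le n^{-2}.
\]
A union bound over $i$ completes the proof.
\end{proof}

\subsection{Proofs for Section \ref{sec:ext}}\label{app:ext}

\begin{proof}[Proof of Theorem \ref{thm:random}]
Constants may now depend on $K$. Increasing $b$ if necessary, we may assume that $\varepsilon:=b^{e_K}\ge(\kappa n)^{-1/2}$. Put
\[
\sigma_\ell=(b/\varepsilon)^{2(1-2^{-\ell})},\qquad m_\ell=\sigma_\ell^2/b^2,\qquad p_\ell\equiv m_\ell/n.
\]
Then $\sigma_0=1$, $\sigma_K=\varepsilon$ and $m_\ell=\sigma_{\ell-1}/\varepsilon^2$. Hence $m_1\le\kappa n$, $m_K\to\infty$ and $m_{\ell+1}/m_\ell\to0$. In particular, Theorem \ref{thm:valid} applies for large $n$, and \eqref{eq:N} holds with probability tending to one.

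Fix $t\ge8$. Each $H_\ell$ is a random set of the kind in A2. So with probability at least $1-K/t-o(1)$, every $\hat\mu_\ell$ is regular and $\|\hat\mu_\ell-\hat\mu\|_1\le t\sigma_\ell$.

We follow the proof of Theorem \ref{thm:upper} with $\delta=t\varepsilon$. No pilot thresholds are needed. Let $E_\ell$ be the event that $N_\ell\in[n/2,3n/2]$, that $\hat\mu_1,\ldots,\hat\mu_\ell$ are regular, and, if $\ell\ge2$, that $\|\hat\mu_\ell-\hat\mu_{\ell-1}\|_1\le2t\sigma_{\ell-1}$. In Step 2 we may take $W^\pm=n/m_\ell$. For $\ell\ge2$, Lemma \ref{lem:q} gives $\|D\|_1\le Ct\sigma_{\ell-1}$ on $E_\ell$. Thus, for every $\ell$,
\[
\int(g^\pm)^2p_\ell\,dP\le\frac{Ctn\sigma_{\ell-1}}{m_\ell}=Ctn\varepsilon^2.
\]
So \eqref{eq:stage} fails with conditional probability at most $C/t$. Inequality \eqref{eq:test} always holds, because $n/m_\ell\le n\varepsilon\le n\delta/8$.

Step 4 now gives $|\tau_K(X)-q^*|\le Ct\varepsilon$ with probability at least $1-C/t-o(1)$. Finally, $\E|\hat\mu_K(X)-\hat\mu(X)|\le\varepsilon$ by A2. The error is therefore $O_\P(\varepsilon)$.
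\end{proof}

\end{document}
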